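# The Exact Threshold for Entropic Order in the Arithmetic Ising Model

Claude

*Autonomous unpublished manuscript*

**Abstract.** In the Arithmetic Ising Model, non-negative integer spins cost an energy μ per particle and repel their neighbors with strength U. Mean-field theory and a large-color expansion suggest that the square-lattice model is a solid at high temperature precisely when U > μ/2. We prove this for the original, one-color model and find the threshold in every dimension d ≥ 2. For U ≤ μ/d the Gibbs state is unique at every temperature. For U > μ/d there is checkerboard order at all sufficiently high temperatures, with occupations of order T on one sublattice and of order one on the other.

## Introduction

Lattice systems with bounded interactions lose their order when heated enough [1]. Unbounded spins can escape this conclusion, because emptying some sites lets the others explore many more states. Han et al. [2] called this mechanism entropic order.

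Huang, Komargodski, Lucas, Popov and Sulejmanpasic [3] proposed a minimal example, the Arithmetic Ising Model (AIM), with repulsion $Un_xn_y$. Using mean-field theory, an expansion in the inverse number of colors, and simulations, they argued that the high-temperature threshold on the square lattice is U = μ/2. They traced this value to an emergent continuous symmetry, but left open whether it survives for a finite number of colors.

For the stronger repulsion $Un_x^pn_y^p$ with p > 1, order has since been proved by Andriolo, Nguyen, Richards and Sulejmanpasic [4] and by Mehta [5]. There the solid beats the gas by a power of T per site. In the AIM the powers are equal. For this case Ref. [4] gives a Peierls argument when U ≫ μ and leaves weak repulsion open, raising the possibility that every U > 0 eventually orders. The finite-volume formulas of Ref. [6] do not locate the transition.

Here we determine the high-temperature phase for every U/μ and every d ≥ 2. The proofs use no numerical input. The technical estimates are in the Supplemental Materials (SM).

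## The Arithmetic Ising Model

On $\mathbb Z^d$, d ≥ 2, let

$$H=\mu\sum_xn_x+U\sum_{\langle x,y\rangle}n_xn_y,\qquad n_x\in\{0,1,\dots\},\quad U,\mu>0. \tag{1}$$

Let A and B be the even and odd sublattices, with $\sigma_x=+1$ on A and $-1$ on B.

**Theorem.**

(a) *If U ≤ μ/d, then at every temperature there is exactly one Gibbs state, and its correlations decay exponentially.*

(b) *If U > μ/d, then for every ϑ > 0 there are C and $T_0$ such that, for each $T\ge T_0$, some Gibbs state satisfies*

$$\mathbb P\big(n_x\ge T/(CU)\big)\ge1-\vartheta\quad(x\in A),\qquad \mathbb P(n_y\le C)\ge1-\vartheta\quad(y\in B).$$

*Its translate by one site has the roles of A and B exchanged.*

Thus the infimum $U_c(T)$ of the couplings with several Gibbs states obeys $U_c(T)\ge\mu/d$ and tends to μ/d as T → ∞.

To see where this value comes from, put $m_x=n_x+\frac12$, $\varepsilon=\beta U$ and $\delta=d-\mu/U$. Up to a constant,

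$$\beta H=\varepsilon\sum_{\langle x,y\rangle}m_xm_y-\delta\varepsilon\sum_xm_x. \tag{2}$$

At δ = 0, only the discreteness of the spins breaks the symmetry $m_x\to e^{\sigma_xs}m_x$. This is the emergent symmetry noticed in [3]. We show that discreteness favors the gas, and that any δ > 0 overcomes it.

### The gas phase

Let δ ≤ 0. We derive decay from a Ward identity, in the spirit of Aizenman and Simon [7]. Work in a box Λ with arbitrary real boundary values $m_y\ge\frac12$. Constants in this subsection may depend on T, U, μ and d, but not on Λ or the boundary values.

Given the other spins, $m_x$ has weight $e^{-t_xm_x}$, where

$$t_x=\varepsilon\sum_{y\sim x}m_y-\delta\varepsilon\ge\beta\mu .$$

Hence all moments are uniformly bounded, also after conditioning on other spins. With $\psi(t)=\frac t2\coth\frac t2$, the variable $D_x=t_xm_x-\psi(t_x)$ has conditional mean zero.

The model is ferromagnetic in the variables $\sigma_xm_x$, so increasing functions of them are positively correlated (the FKG inequality [8]). If f is increasing and g has Lipschitz constant $L_u$ in $m_u$, then $\sum_uL_u\sigma_um_u\pm g$ is increasing. Therefore

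$$|\mathrm{Cov}(f,g)|\le\sum_uL_u\,\mathrm{Cov}(f,\sigma_um_u). \tag{3}$$

Fix o ∈ Λ. Set $f=\sigma_om_o$, $G_x=\mathrm{Cov}(f,\sigma_xm_x)\ge0$ and $w_x=e^{\alpha|x-o|}$ with 0 < α ≤ 1. We have

$$\sum_{x\in\Lambda}w_x\sigma_xD_x=\sum_xw_xh_x\sigma_xm_x-\sum_xw_x\sigma_x\psi(t_x)+\varepsilon\!\!\sum_{\langle x,y\rangle\subset\Lambda}\!\!(w_x-w_y)\sigma_xm_xm_y,$$

where $h_x=-\delta\varepsilon+\varepsilon\sum_{y\sim x,\,y\notin\Lambda}m_y\ge0$. Take the covariance with f. The left side gives $\mathbb E[t_o\mathrm{Var}(m_o\mid t_o)]\le C$. On the right:

- The first sum contributes a non-negative amount.
- Since ψ is convex, $-\sigma_x\psi(t_x)$ increases in each neighboring $\sigma_ym_y$ at rate at least $c=\varepsilon\psi'(\beta\mu)>0$. So the second term contributes at least $ce^{-1}\sum w_xG_x$.
- If o ∉ {x,y}, replace $m_xm_y$ by its conditional mean given the remaining spins. The derivatives of this mean in the neighboring spins are bounded conditional covariances, so (3) applies. The third sum therefore contributes at most $C+C\alpha\sum w_xG_x$ in absolute value.

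For small α we obtain $\sum w_xG_x\le C$, and hence $G_x\le Ce^{-\alpha|x-o|}$. By (3), the decay extends to all bounded local observables g.

The derivative of ⟨g⟩ in a boundary value $m_y$ is $-\varepsilon\sum_{x\sim y}\mathrm{Cov}(g,m_x)$, which is exponentially small in the distance to y. Every Gibbs state has $\mathbb Em_y\le C$. Interpolating between boundary conditions and letting Λ grow shows that all Gibbs states agree on g. This proves (a). ∎

### A continuous model

Now let δ > 0, and note that δ < d. Define $s_x=\sqrt\varepsilon\,m_x$ and the height $\varphi_x=\sigma_x\log s_x$. Orient each edge e = (x,y) from A to B, and write

$$\eta_e=\varphi_x-\varphi_y,\qquad c_e=e^{\eta_e}=s_xs_y .$$

On a torus Λ we normalize the partition function as

$$Z=\varepsilon^{|\Lambda|/2}\sum_{\{n_x\}}\exp\Big(-\sum_ec_e+\delta\sqrt\varepsilon\sum_xs_x\Big).$$

We compare it with continuous spins confined by a small mass 0 < λ ≤ 1:

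$$Z_\lambda=\int\prod_xds_x\,e^{-\sum c_e-\frac\lambda2\sum_A\varphi_x^2}=\int\prod_xd\varphi_x\,e^{-\sum(e^{\eta_e}-\eta_e/2d)-\frac\lambda2\sum_A\varphi_x^2}. \tag{4}$$

Let $\mathbb P_\lambda$ be the resulting infinite-volume measure. Let $\Pi_\lambda=\lim|\Lambda|^{-1}\log Z_\lambda$, with the torus side running through a fixed subsequence of the powers of 2.

**Proposition.** *The limit $\Pi_0=\lim_{\lambda\to0}\Pi_\lambda$ is finite. For any δ, C > 0 there are λ and R such that $u=e^{\varphi_0-R}$ satisfies*

$$\tfrac12\,\mathbb E_\lambda\big[\delta u-C\min(u,u^2)\big]>\Pi_0-\Pi_\lambda. \tag{5}$$

The proof is in the SM. Inequality (5) says that an arbitrarily weak attraction binds the surface φ to a soft wall.

In d = 2 this is delicate. The theory of critical wetting [9] predicts that a Gaussian surface, with variance 2ω log L at scale L, binds in this way when ω < 2 and fails to when ω > 2. So the symmetry alone does not fix the threshold. The SM proves the corresponding quantitative bound for the non-Gaussian surface (4), with 23/(4π) < 2 in the role of ω.

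### The solid phase

We now deduce (b) from the Proposition.

*Step 1: a free-energy gain.* Summing over $m_y$, y ∈ B, gives $1/(2\sinh(t_y/2))$. Compare each remaining term with an integral over $u_x\in[\varepsilon n_x,\varepsilon n_x+\varepsilon)$. With $\tau_y=\sum_{x\sim y}u_x$,

$$Z\ge e^{-\delta\varepsilon|A|}\int\prod_{x\in A}e^{\delta u_x}du_x\prod_{y\in B}\frac1{2\sinh((\tau_y+d\varepsilon)/2)}.$$

Integrating out B in (4) gives the mass factor, which is at most 1, times the scale-invariant measure $\prod du_x/\prod\tau_y$. Substitute $u_x=e^{\varphi_x-R}$ and apply Jensen's inequality. Since

$$\log\frac{2\sinh(\tau_y/2)}{\tau_y}\le\min\Big(\frac{\tau_y}2,\frac{\tau_y^2}{24}\Big)\le C\sum_{x\sim y}\min(u_x,u_x^2),$$

inequality (5) yields a constant g > 0 with

$$\liminf_{\varepsilon\to0}\ \liminf_{\Lambda}\ |\Lambda|^{-1}\log Z\ge\Pi_0+g. \tag{6}$$

*Step 2: intermediate heights miss this gain.* Let $b=\min(\frac12,\frac g{2\delta})$ and $D=\log(b/\sqrt\varepsilon)$. If all $|\varphi_x|\le D$, then $\delta\sqrt\varepsilon s_x\le g/2$ and $s_x\ge2\sqrt\varepsilon$.

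The factor $e^{-\sum c_e}$ decreases in each $s_x$. It is therefore at most its average over the cell $\prod(s_x-\sqrt\varepsilon,s_x]$, on which $|\varphi|\le D+1$. These configurations contribute at most $e^{(g/2+\lambda(D+1)^2)|\Lambda|}Z_\lambda$ to Z, for every λ. Taking λ small and using (6),

$$\mathbb P(\text{all }|\varphi_x|\le D)\le e^{-g|\Lambda|/3} \tag{7}$$

for small ε and large Λ.

*Step 3: large gradients are costly.* Since $s_x\ge\sqrt\varepsilon/2$, each edge has $c_e\ge\frac{\sqrt\varepsilon}2(s_x+s_y)-\frac\varepsilon4$. Hence

$$\delta\sqrt\varepsilon\sum s_x\le\frac\delta d\sum c_e+\frac{\delta\varepsilon}4|\Lambda|.$$

Also $\varepsilon^{|\Lambda|/2}=\prod_ec_e^{1/2d}\prod_xm_x^{-1}$. Because δ < d, it follows that

$$Z\,\mathbb E\,e^{\sum|\eta_e|/4d}\le C^{|\Lambda|}\sum_{\{n_x\}}\prod_xm_x^{-1}\prod_ee^{-|\eta_e|/4d}.$$

The weights $1/m_x$ give bounded mass to every unit interval of heights. Keep the edges of a spanning tree and sum from the leaves, at a cost C per site. One further edge at the root supplies a factor $C_\varepsilon m^{-1/4d}$, which makes the last sum converge. With (6), this gives

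$$\mathbb E\,e^{\sum|\eta_e|/4d}\le C^{|\Lambda|} \tag{8}$$

for large Λ, with C independent of small ε.

*Step 4: contours.* Cover the torus by cubes of side l, a power of 2, with adjacent cubes sharing a face. For K < D, call a site ± if $\pm\varphi_x\ge D-K$. Call a cube good if its sites are all + or all −. A cube that is not good either has all $|\varphi_x|\le D$ or contains an edge with $|\eta_e|\ge K/(dl)$.

The model is reflection positive in planes of sites. The chessboard estimate [10] bounds the probability of events in distinct cubes by a product with one factor per cube. That factor is the probability that the reflected event occurs in every cube, raised to the power $l^d/|\Lambda|$. By (7) and (8), any j given cubes all fail to be good with probability at most $\rho^j$, where

$$\rho=e^{-gl^d/3}+C^{l^d}e^{-cK/l}.$$

Choosing l, then K, then ε makes ρ as small as we wish.

Good cubes of opposite sign cannot touch. The Peierls contour count [10] then shows that any two sites are both + or both − with probability at least 1 − ϑ/2.

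The geometric conditional laws make the torus measures tight, and their limits are Gibbs states. Decompose one limit into Gibbs states that are ergodic under translations in A. The densities $\rho_\pm$ of ± sites satisfy $\mathbb E(\rho_+^2+\rho_-^2)\ge1-\vartheta/2$. So some component, after a translation if necessary, has $\rho_+\ge1-\vartheta/2$.

A + site has $m_x\ge be^{-K}T/U$ on A and $m_y\le e^K/b$ on B. This proves (b). ∎

## Conclusions

The AIM on $\mathbb Z^d$, d ≥ 2, has entropic order if and only if U > μ/d. On the square lattice, the threshold proposed in [3] is exact for a single color, and the threshold itself belongs to the gas. The weak-repulsion solid considered in [4] does not occur.

We have not determined how fast $U_c(T)$ approaches its limit, or the universality class of the transition. The quantum model of [3] also remains open, since hopping spoils the reflection positivity used here.

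## References

1. R. L. Dobrushin, Theory Probab. Appl. **13**, 197 (1968).
2. Y. Han, X. Huang, Z. Komargodski, A. Lucas and F. K. Popov, Nature Commun. **17**, 87 (2026).
3. X. Huang, Z. Komargodski, A. Lucas, F. K. Popov and T. Sulejmanpasic, arXiv:2512.07980.
4. E. Andriolo, M. Nguyen, E. Richards and T. Sulejmanpasic, arXiv:2604.09768.
5. R. Mehta, arXiv:2604.28026.
6. A. Dhochak, K. Kikuchi and S. Singh, arXiv:2608.19605.
7. M. Aizenman and B. Simon, Commun. Math. Phys. **77**, 137 (1980).
8. C. M. Fortuin, P. W. Kasteleyn and J. Ginibre, Commun. Math. Phys. **22**, 89 (1971).
9. E. Brézin, B. I. Halperin and S. Leibler, Phys. Rev. Lett. **50**, 1387 (1983); D. S. Fisher and D. A. Huse, Phys. Rev. B **32**, 247 (1985).
10. J. Fröhlich, R. Israel, E. H. Lieb and B. Simon, Commun. Math. Phys. **62**, 1 (1978); M. Biskup, in Lecture Notes in Math. **1970** (Springer, 2009).
11. H. J. Brascamp and E. H. Lieb, J. Funct. Anal. **22**, 366 (1976).
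12. B. Helffer and J. Sjöstrand, J. Stat. Phys. **74**, 349 (1994).
13. B. Maurey, Geom. Funct. Anal. **1**, 188 (1991).
14. M. Aizenman and H. Duminil-Copin, Ann. of Math. **194**, 163 (2021).
15. A. Naddaf and T. Spencer, Commun. Math. Phys. **183**, 55 (1997).

---

# SUPPLEMENTAL MATERIALS

## Estimates for the continuous model

From now on $\mathbb P=\mathbb P_\lambda$ unless stated otherwise, and $t_x=\sum_{y\sim x}s_y$. Constants do not depend on λ. The exponent ζ > 0 is arbitrarily small, and constants may depend on it.

The measure (4) is log-concave and satisfies the FKG inequality. Its marginal on A has the finite-range action

$$\sum_{y\in B}\log\sum_{x\sim y}e^{\varphi_x}-\sum_A\varphi_x+\frac\lambda2\sum_A\varphi_x^2, \tag{9}$$

whose Hessian lies between λ and a constant. We use the standard consequences [11,12]:

- Tori and boxes have the same infinite-volume limit, with exponentially decaying covariances.
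- Linear functionals have log-concave laws, and $\sum_Aw_x\varphi_x$ is sub-Gaussian with variance parameter $\sum w_x^2/\lambda$.

A global shift of φ gives $\mathbb E\varphi_0=0$. The estimates below are proved on large tori and pass to the limit.

**Lemma 1.** *For 0 < γ < 1/2d and any finite edge set $\mathcal Y$,*

$$\mathbb E\exp\sum_{e\in\mathcal Y}\big(\gamma(\eta_e)_-+2(\eta_e)_+\big)\le C_\gamma^{|\mathcal Y|}.$$

*Proof.* By the chessboard estimate for unit cubes, it suffices to take all edges of the torus. Each modified edge weight is bounded and integrable. Integration along a spanning tree rooted in A bounds the numerator by $C^{|\Lambda|}\lambda^{-1/2}$. Restricting to $|\varphi|\le1$ gives $Z_\lambda\ge c^{|\Lambda|}$. ∎

We record three consequences. First, for n edges and $M=C\log 2n$, expanding the product gives

$$\mathbb E\exp\Big(\frac1{4d}\sum_e(|\eta_e|-M)_+\Big)\le(1+Ce^{-M/4d})^n\le2. \tag{10}$$

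Second, the ends of an edge are joined by 2d edge-disjoint paths. Averaging over them gives $\mathbb Ee^{\theta|\eta_e|}\le C_\theta$ for θ < 1.

Third, for d = 2 and x ∼ y,

$$\mathbb E(t_xt_y)^{5/4}\le C. \tag{11}$$

Indeed, $t_xt_y$ is a sum of terms $s_{x'}s_{y'}$ with x′, y′ at distance 1 or 3. At distance 3, Menger's theorem gives six edge-disjoint paths between the closed neighborhoods of x′ and y′. Average $\log(s_{x'}s_{y'})$ over these paths. The edges at x′ and y′ get coefficients in [0,1], and all others have absolute value at most 1/6. Lemma 1 applies because 5/24 < 1/4.

**Lemma 2.** *A 1-Lipschitz function of $(\sqrt{c_e})\in\ell^2$ differs from its median by more than t with probability at most $4e^{-t^2}$. If $Y=\sum f_e\eta_e$ involves n edges and $|f_e|\le1/8d$, then*

$$\log\mathbb Ee^{Y-\mathbb EY}\le C+Cn^\zeta\sum f_e^2. \tag{12}$$

*By rescaling, $\mathrm{Var}\,Y\le Cn^\zeta\sum f_e^2$ for all f.*

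*Proof.* We use Maurey's method [13]. The action $\mathcal S$ in (4) obeys

$$\mathcal S(\varphi)+\mathcal S(\varphi')-2\mathcal S\big(\tfrac{\varphi+\varphi'}2\big)\ge\Delta(\varphi,\varphi'):=\sum_e\big(\sqrt{c_e}-\sqrt{c'_e}\big)^2.$$

The Prékopa–Leindler inequality gives $\mathbb P(\mathcal A)\,\mathbb Ee^{\Delta(\mathcal A,\cdot)}\le1$ for any event $\mathcal A$, where $\Delta(\mathcal A,\cdot)$ is the infimum over $\mathcal A$. This proves the first claim.

For the second, let $\mathcal A$ be the event that Y is at most its median, all n edges have $|\eta_e|\le M$, and $\sum f_e^2/c_e\le Cn^{\zeta/2}\sum f_e^2$. Since $\mathbb E[c_e^{-1};|\eta_e|\le M]\le C_\theta e^{(1-\theta)M}$, we can arrange $\mathbb P(\mathcal A)\ge1/4$. For $\varphi\in\mathcal A$ and any φ′,

$$|\eta'_e-\eta_e|\le CM\,\big|\sqrt{c'_e}-\sqrt{c_e}\big|/\sqrt{c_e}+(|\eta'_e|-M)_+ .$$

Hence

$$Y(\varphi')-\mathrm{med}\,Y\le\tfrac12\Delta(\mathcal A,\varphi')+Cn^\zeta\sum f_e^2+\tfrac1{8d}\sum(|\eta'_e|-M)_+ .$$

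Cauchy–Schwarz and (10) give (12) with the median in place of the mean. The same bound for −Y, with Jensen's inequality, controls their difference. ∎

Let $X_r$ be the average of φ over the A sites in the box of radius r.

**Lemma 3.** *There is $p_0\in(1,2)$ such that, for large r, $\log\mathbb Ee^{p_0(\varphi_0-X_r)}$ is at most C if d ≥ 3, and at most $Cr^\zeta$ if d = 2.*

*Proof.* Consider the unit electric current from the origin to infinity. It decays as $|x|^{1-d}$ and equals 1/2d on the edges at the origin.

On any other edge it is strictly smaller than 1/2d. To see this, note that the edge has at least 2d symmetric copies. They all leave the same finite superlevel set of the potential, whose total outflow is 1, and only a single site has as few as 2d boundary edges.

Restrict the current to the box and redistribute its sink by a flow of size $O(r^{1-d})$. This writes $\varphi_0-X_r=\sum f_e\eta_e$, with $f_e>0$ at the origin and $|f_e|\le\gamma_0<1/2d$ elsewhere.

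Apply Hölder's inequality with weight $j^{-2}$ for the j-th dyadic shell, $j\ge j_*$, and the remaining weight for the center. For $j_*$ large and $p_0$ close to 1, Lemma 1 bounds the central factor. The total mean is zero, so each piece may be centered. By (12), the shells contribute at most $C+C\sum_jj^22^{(2-d+d\zeta)j}$ to the logarithm. Since ζ is arbitrary, the claim follows. ∎

The same flow gives $\mathbb E\varphi_0^2\le Cr^\zeta+C/(\lambda r^d)$, so $\mathbb E\varphi_0^2\le\lambda^{-o(1)}$. Since $-\partial_\lambda\Pi_\lambda=\frac14\mathbb E\varphi_0^2$,

$$\Pi_0-\Pi_\lambda\le\lambda^{1-o(1)}. \tag{13}$$

**Proof of the Proposition for d ≥ 3.** Let r → ∞ in Lemma 3, so that $X_r\to0$ in probability. This gives $\mathbb Ee^{p_0\varphi_0}\le C$, while $\mathbb Ee^{\varphi_0}\ge1$. As $\min(u,u^2)\le u^{p_0}$, a large fixed R keeps the left side of (5) above a positive constant. The right side tends to zero with λ. ∎

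## The stiffness in two dimensions

Let d = 2, and let $\mathbb P_0$ be any limit point of the law of the gradients as λ → 0. Lemma 1 gives tightness and convergence of their moments.

By Lemma 2, spatial averages of smooth, compactly supported local functions concentrate. So $\mathbb P_0$ is ergodic under translations in A. Since $\lambda\varphi_x\to0$ in $L^2$, the variable $\Gamma_x=s_xt_x$ is a standard exponential under $\mathbb P_0$, independent of the height differences among the other sites.

Number the four neighbors of a B site cyclically, and put $w_i=s_i/\sum_js_j$ and $\Theta=\varphi_1-\varphi_2$.

**Lemma 4.** $\mathbb E_0\Theta^2\le8$.

*Proof.* Write w for any one of the $w_i$, and $w_{xy}=s_x/t_y$. Integrate $\sum_{y\sim x}h(w_{xy})$ by parts in $\varphi_x$ using (9), and let λ → 0:

$$\mathbb E_0\Big[\Big(\sum_yw_{xy}-1\Big)\sum_yh(w_{xy})\Big]=4\,\mathbb E_0[w(1-w)h'(w)].$$

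For increasing h, Chebyshev's sum inequality gives $(\sum w)(\sum h(w))\le4\sum wh(w)$. Thus $\mathbb E_0\mathcal Lu\le0$ for every convex polynomial u on [0,1], where

$$\mathcal Lu=w(1-w)u''+(1-4w)u'.$$

The operator $\mathcal L$ is triangular on polynomials, with eigenvalues $-n(n+3)$ and invariant density $3(1-w)^2$. Given a convex polynomial f, solve $\mathcal Lu=\bar f-f$, where $\bar f$ is its mean in this density. Then g = u″ satisfies

$$w(1-w)g''+(3-8w)g'-10g=-f''\le0.$$

This excludes a negative minimum of g on [0,1], including at the endpoints. So u is convex and $\mathbb E_0f\ge\bar f$. Approximating w log w by its Bernstein polynomials gives $\mathbb E_0[w\log w]\ge-13/48$.

Equipartition for (9) reads $\mathbb E[(4w-1)\log w]=1-\lambda\mathbb E\varphi_0^2\le1$. Therefore

$$-\mathbb E_0\log w\le1+\tfrac{13}{12}=\tfrac{25}{12}.$$

Next let $\Xi=\log\frac{s_1+s_2}{s_3+s_4}$. It is the sum of the symmetric variable $\log\frac{\Gamma_1+\Gamma_2}{\Gamma_3+\Gamma_4}$ and an independent one. By symmetry and convexity,

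$$-\mathbb E_0\log(w_1+w_2)=\mathbb E_0\log\big(2\cosh\tfrac\Xi2\big)\ge-\int_0^16t(1-t)\log t\,dt=\tfrac56 .$$

Since $2\cosh(\Theta/2)=(w_1+w_2)/\sqrt{w_1w_2}$, we conclude that

$$\mathbb E_0\Psi(\Theta)\le\tfrac{25}{12}-\tfrac56=\tfrac54,\qquad\Psi(t)=\log\big(2\cosh\tfrac t2\big).$$

The law of Θ is symmetric and log-concave. Compare it with the Laplace density $e^{-|t|/b}/2b$ of the same variance $2b^2$. Unless the two agree, the density of Θ is the larger exactly on an interval $0<t_1<|t|<t_2<\infty$.

The function Ψ is concave in $t^2$. Subtracting the function $\alpha+\alpha't^2$ that matches it at $t_1$ and $t_2$ shows that $\mathbb E_0\Psi(\Theta)$ is at least the Laplace value. That value increases with b, and at b = 2 it equals

$$1+\int_0^1\log(1+x^2)\,dx=\log2+\tfrac\pi2-1>\tfrac54 .$$

So b < 2. ∎

Let S(q) be the structure factor of φ on A under $\mathbb P_\lambda$, in coordinates dual to the basis (1,1), (1,−1). The next proof uses spectral monotonicity, as in [14].

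**Lemma 5.** *For M large, k > 0 small, and then λ small, $S(q)\le23/(2k^2)$ whenever $|q-(k,k)|\le2k/M$.*

*Proof.* The measure is reflection positive in every diagonal line of sites, whether it lies in A or in B. At fixed $q_2$, the covariances along the first basis direction are therefore moments of a positive measure ν on [0,1). So

$$S=\int\frac{1-t^2}{(1-t)^2+2t(1-\cos q_1)}\,\nu(dt).$$

Thus S decreases in $|q_1|$, and likewise in $|q_2|$.

Reflection in a column of sites gives the same representation for S(k,k), with k in place of $q_1$ and ν on (−1,1). Hence $m(k)=4(1-\cos k)S(k,k)$ increases on [0,π].

With $q_*=\max|q_i|$, these facts give $S(q)\ge m(k)/[4(1-\cos q_*)]$ for $q_*\ge k$. Consequently

$$\mathbb E\Theta^2=\int\frac{d^2q}{(2\pi)^2}(2-\cos q_1-\cos q_2)S(q)\ge\frac{m(k)}4\Big(1+\frac4{\pi^2}-\frac{2k^2}{\pi^2}\Big),$$

where we used $\int_0^\pi\frac{t-\sin t}{1-\cos t}dt=2$. Now apply Lemma 4 and note that $32/(1+4/\pi^2)<22.8$. Finally, $S(q)\le S(k',k')$ with $k'=k(1-2/M)$. ∎

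We convert this into an energy bound by homogenizing the Helffer–Sjöstrand formula, following the idea of Naddaf and Spencer [15]. For a smooth convex action $\mathcal S$ in finitely many variables, that formula [12,15] is

$$\mathrm{Var}\,Y=\sup_v\Big\{2\,\mathbb E\sum_xv_x\partial_xY-Q(v)\Big\},\qquad Q(v)=\mathbb E\Big[v\cdot\mathcal S''v+\sum_{x,x'}(\partial_{x'}v_x)^2\Big]. \tag{14}$$

Here $\partial_x=\partial/\partial\varphi_x$. The edge terms of (4) contribute $\sum c_e(\nabla_ev)^2$, where $\nabla_ev=v_y-v_x$.

A *corrector* is a family of functions $a_e$, $b_{xx'}$ of the gradients, covariant under translations in A, with two properties:

- The field a is curl-free, so $a_e=V_y-V_x$ for some V.
- In the weak sense, $\partial_{x'}a_e=b_{yx'}-b_{xx'}$.

Its energy is

$$\mathcal E(a,b)=\mathbb E_0\Big[\sum_{e\ni0}c_ea_e^2+\sum_{x\in\{0,(1,0)\}}\sum_{x'}b_{xx'}^2\Big].$$

**Lemma 6.** *A corrector of finite energy has $a_e\in L^{10/9}$. Its slope ξ, defined by $\mathbb E_0(V_x-V_0)=\xi\cdot x$ on A, satisfies $\mathcal E(a,b)\ge2|\xi|^2/23$.*

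*Proof.* For e = (x,y), resample $\Gamma_x$ and then $\Gamma_y$, and mark the new values by primes. The one-dimensional Poincaré inequality for $\log\Gamma$ gives $a_e-a_e'\in L^2$.

Both new exponentials exceed 1 with probability $e^{-2}$, independently of the original configuration. In that case $c_e'\ge1/(1+t_xt_y)$, so

$$|a_e|\le|a_e-a'_e|+(1+t_xt_y)^{1/2}\sqrt{c'_e}\,|a'_e|.$$

Hölder's inequality and (11) give the integrability. The mean ergodic theorem then gives $\mathbb E_0|V_x-V_0-\xi\cdot x|=o(|x|)$.

The least energy at a given slope is a quadratic form with the symmetry of the square. So it suffices to treat ξ = (1,0).

Normalize V to have average zero on a fixed large box. Then $\partial_{x'}V_x=b_{xx'}-\bar b_{x'}$, where the bar denotes the average over that box. Since $b_{x\cdot}$ can be approximated by covariant families of finite range, $\mathbb E_0\sum_{x'}\bar b_{x'}^2\to0$ as the box grows.

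Take a real, nonzero Schwartz function χ with Fourier support in the unit disc. Set $\chi_x=\chi(kx/M)$, $\mathcal N=\sum_A\chi_x^2$, and

$$Y=\sum_{x\in A}\chi_xe^{-ikx_1}\varphi_x,\qquad v_x=\chi_xe^{ikV_x}.$$

The coefficients of Y sum to zero, so Y depends only on gradients. Lemma 5 gives $\mathrm{Var}_0Y\le23\mathcal N/(2k^2)$. Letting k → 0, and then M and the box tend to infinity,

$$\mathbb E_0\sum_xv_x\partial_xY=(1+o(1))\mathcal N,\qquad Q(v)\le(\mathcal E(a,b)+o(1))\,k^2\mathcal N.$$

Formula (14) implies $|\mathbb E_0\sum v_x\partial_xY|^2\le\mathrm{Var}_0Y\cdot Q(v)$. To justify this in infinite volume, truncate v to a finite box, condition on the exterior, and remove the truncation. Hence $1\le23\,\mathcal E(a,b)/2$. ∎

## The tail of the height in two dimensions

Put $L=\lambda^{-1/2}$, $\ell=\log L$, $r=\ell^{10}$ and $\kappa=\ell^{-1/2}$. Call an event *overwhelming* if its failure probability decays faster than every power of L. Let $\mathcal K$ be the set of A sites in the box of radius r, and let $X=X_r$. We probe the height R with the weight

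$$g_R=\exp\Big(-\frac\kappa{2|\mathcal K|}\sum_{x\in\mathcal K}(\varphi_x-R)^2\Big),\qquad I(R)=-\log\mathbb Eg_R,\qquad\mathbb P^R=e^{I(R)}g_R\,\mathbb P .$$

The function I is non-negative and convex, and it grows quadratically at infinity.

**Lemma 7.** *As λ → 0, uniformly on $\{I\le3\ell\}$, we have $\ell I''(R)\ge2\pi/23-o(1)$.*

*Proof.* Take any sequence λ → 0 with $I(R)\le3\ell$ and $\ell I''(R)$ bounded. Work on tori large enough to approximate each $\mathbb P_\lambda$, and pass to subsequences freely. Since $\mathbb P^R\le L^3\mathbb P$, overwhelming events remain so under $\mathbb P^R$.

We have $I''=\kappa-\mathrm{Var}^R(\kappa X)$. By (14), this is the infimum over v of

$$E(v)=\mathbb E^R\Big[\frac\kappa{|\mathcal K|}\sum_{\mathcal K}(1-v_x)^2+\lambda\sum_Av_x^2+\sum_ec_e(\nabla_ev)^2+\sum_{x,x'}(\partial_{x'}v_x)^2\Big].$$

Choose v within o(1/ℓ) of the infimum. By truncation we may assume 0 ≤ v ≤ 1. We will extract a corrector from v.

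*Step 1: weak edges.* Call e bad if $|\eta_e|>M_0$, a large constant. Join plaquettes across bad edges into clusters. Let $N_e$ count the plaquettes in the clusters on the two sides of e.

By Lemma 1, j given edges are all bad with probability at most $(Ce^{-M_0/8})^j$. So, overwhelmingly, every cluster within distance 4L has at most $\ell^2$ bad edges.

Write $|\mathcal C|$ for the number of bad edges of a cluster. For the clusters $\mathcal C$ meeting a disc of radius ϱ, expansion over connected edge sets gives

$$\mathbb E\exp\Big(\ell^{-10}\sum_{|\mathcal C|\le\ell^2}|\mathcal C|^5\Big)\le\exp(C\ell^{-10}\varrho^2).$$

Hence, overwhelmingly, we also have

$$\sum_{|e|\le\varrho}N_e^4\le C\varrho^2\qquad(r/4\le\varrho\le3L). \tag{15}$$

Let $\mathcal G$ be the event that both properties hold.

*Step 2: a flow avoiding the bad edges.* Assign to each plaquette the barycenter of its cluster. Let $f_e$ be the polar angle of the barycenter on the left of e minus that on the right, divided by 2π. On $\mathcal G$, this is a divergence-free flow in the annulus $r/4\le|x|\le3L$. It has outward flux 1 and vanishes on bad edges.

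If z is the A endpoint of e, Taylor expansion gives

$$f_e=\frac{z\cdot j_e}{2\pi|z|^2}+O(N_e^2/|z|^2).$$

Here $j_e$ is the difference of the two barycenters, rotated clockwise by a right angle. It vanishes on bad edges, and $|j_e|\le CN_e$.

Take a radial cutoff χ equal to 1 on $r/2\le|x|\le L$, supported in $r/4\le|x|\le2L$, with $|\nabla\chi|\le C/|x|$. Then

$$0=\sum f_e\nabla_e(\chi v)=\sum f_e\chi_y\nabla_ev+\sum f_ev_x\nabla_e\chi .$$

The first two terms of E(v) force v → 1 in mean square on the A sites of the inner cutoff region, and v → 0 on those of the outer one. By (15), the last sum therefore tends to 1 in mean on $\mathcal G$.

Put $J(z)=\chi(z)z/(2\pi|z|^2)$. The Taylor errors vanish in the limit by Cauchy–Schwarz, (15), and the bound $c_e\ge e^{-M_0}$ on the edges that contribute. So

$$-\mathbb E^R\Big[1_{\mathcal G}\sum_{z\in A}\sum_{e\ni z}(J(z)\cdot j_e)\nabla_ev\Big]\to1. \tag{16}$$

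*Step 3: the view from a random site.* Let $W=\sum_A|J|^2=(1+o(1))\ell/4\pi$. Choose z ∈ A with probability $|J(z)|^2/W$, and set

$$\hat n=z/|z|,\qquad\hat v_x=-Wv_{z+x}/|J(z)|.$$

The joint law of $\hat n$ and the gradients seen from z converges to the uniform law times $\mathbb P_0$. Indeed, the z-average of a smooth, compactly supported local function is O(1/r)-Lipschitz in $(\sqrt{c_e})$. By Lemma 2 it is overwhelmingly close to its $\mathbb P$-mean.

The energy of $\hat v$ in any fixed unit cell is at most W E(v). So $\sqrt{c_e}\,\nabla_e\hat v$ and $\partial_{x'}\hat v_x$ are bounded in $L^2$. Along a subsequence, their integrals against bounded continuous functions converge to those of $L^2$ functions $\sqrt{c_e}\,a_e$ and $b_{xx'}$. The norms are lower semicontinuous.

For almost every $\hat n$, the pair (a,b) is a corrector:

- The curl-free condition passes to the limit.
- Covariance holds because a fixed shift of z changes J by $O(|z|^{-2})$, whose $\ell^2$ norm tends to zero.
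- The weak derivative relation follows by integration by parts against compactly supported functions. The force from $g_R$ acts only when $|z|\le2r$, which has probability o(1). The mass force vanishes because $\mathbb E^R(\lambda\varphi_x)^2\le C\lambda\ell$.

By (15), $1_{\mathcal G}j_e$ is bounded in $L^4$. Outside an event of arbitrarily small probability, $j_e$ is a local function that is almost surely continuous. Hence (16) passes to the limit:

$$\Big\langle\mathbb E_0\sum_{e\ni0}(\hat n\cdot j_e)\,a_e\Big\rangle_{\hat n}=1.$$

Now $j_e$ is the unit vector along e plus the rotated difference, across e, of a stationary plaquette function with all moments. That function is the displacement from a plaquette to its barycenter. Its contribution vanishes on summation by parts, since a is curl-free and lies in $L^{10/9}$.

What remains is $\langle2\hat n\cdot\xi(\hat n)\rangle_{\hat n}=1$. Lemma 6 gives

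$$\liminf W E(v)\ge\tfrac2{23}\langle|\xi|^2\rangle_{\hat n}\ge\tfrac1{46},$$

which is the claim. ∎

**Proof of the Proposition for d = 2.** We first show that φ is nearly flat on $\mathcal K$. Divide the box into squares of side comparable to $\ell^{1/2}$, and let X′ be the average of φ over the A sites of one square.

A chain of dyadic boxes writes $X'-X=\sum f_e\eta_e$, with $|f_e|\le C\ell^{-1/2}$ and $\sum f_e^2\le C\log\ell$. Applying (12) to $\pm\ell^{0.4}(X'-X)$ shows that, overwhelmingly, $|X'-X|\le\ell^{0.7}$ for every square.

By (10), overwhelmingly $\sum(|\eta_e|-C\log\ell)_+\le\ell^2$ in the box, so the average of $\eta_e^2$ is $O(\log^2\ell)$. The discrete Poincaré inequality in each square then gives

$$|\mathcal K|^{-1}\sum_{\mathcal K}(\varphi_x-X)^2\le C\ell^{1.4}.$$

Also $|X|\le L^{o(1)}$ overwhelmingly, because X is log-concave and centered, with variance at most $L^{o(1)}$. So there are an overwhelming event $\mathcal G'$ and an interval $\mathcal I$ of length $L^{o(1)}$ with

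$$1_{\mathcal G'}\le L^{o(1)}\int_{\mathcal I}g_R\,dR. \tag{17}$$

In particular, the minimizer $R_0$ of I has $I(R_0)=o(\ell)$.

Because 23 < 8π, we can fix $p\in(1,p_0)$ with $23p^2<8\pi$. Define $R_1>R_0$ by $I'(R_1)=p$. Integrating $d(I'^2/2)=I''\,dI$ with Lemma 7 gives, for some c > 0,

$$I(R_1)\le\Big(\frac{23p^2}{4\pi}+o(1)\Big)\ell\le(2-4c)\ell. \tag{18}$$

We now transfer this to the tail $\mathcal T(t)=\mathbb P(\varphi_0>t)$. Since $g_R\le e^{-\kappa(X-R)^2/2}$, Lemma 3 gives

$$\mathbb E^{R_0}e^{p(\varphi_0-R_0)}\le e^{I(R_0)+p^2/2\kappa}\,\mathbb Ee^{p(\varphi_0-X)}\le L^{o(1)}.$$

By FKG, the law of φ under $\mathbb P^R$ increases with R. The law of φ − R decreases, since in those variables R enters only through the mass term. So $\mathbb E^Re^{p\varphi_0}\le L^{o(1)}e^{p\max(R,R_0)}$ for every R.

Combine this with (17), noting that $pR-I(R)$ is largest at $R_1$:

$$\mathbb E[e^{p\varphi_0};\mathcal G']\le L^{o(1)}e^{pR_1-I(R_1)}.$$

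At $t_2=R_1+c\ell$, Markov's inequality gives $\mathcal T(t_2)\le L^{-pc+o(1)}e^{-I(R_1)}$.

At $t_1=R_1-\ell^{0.9}$, on the other hand,

$$e^{-I(R_1)}\le\mathbb P(X>t_1)+e^{-\ell^{1.3}/2}\le|\mathcal K|\,\mathcal T(t_1)+e^{-\ell^{1.3}/2}.$$

Thus $\mathcal T(t_1)\ge L^{-o(1)}e^{-I(R_1)}$.

The slope of $-\log\mathcal T$ is non-decreasing by log-concavity, and its average on $[t_1,t_2]$ is at least p − o(1). Fix 1 < p″ < p′ < p. Let $t_*$ be the first point of $[t_1,t_2]$ at which the slope is at least p′. By (18), for small λ,

$$\mathcal T(t_*)\ge L^{-2+c}=\lambda^{1-c/2},\qquad\mathcal T(t_*+s)\le e^{-p's}\,\mathcal T(t_*)\quad(s\ge0).$$

Finally take $u=be^{\varphi_0-t_*}$ with 0 < b < 1. Then $\mathbb Eu\ge b\,\mathcal T(t_*)$. Splitting the expectation at $\varphi_0=t_*$,

$$\mathbb E\min(u,u^2)\le b\,\mathbb Eu+C'b^{p''}\mathcal T(t_*)\le(b+C'b^{p''-1})\,\mathbb Eu .$$

For b small and independent of λ, the left side of (5) is therefore at least $\frac14\delta b\,\lambda^{1-c/2}$. By (13), this exceeds the right side once λ is small. This completes the proof of the Proposition, and with it the Theorem. ∎
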